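\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Four-manifolds without 1- and 3-handles]{Four-manifolds without 1- and 3-handles,\\ up to blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbf{CP}^2}
\newcommand{\CPb}{\overline{\mathbf{CP}^2}}

\begin{document}

\begin{abstract}
Kirby's problem list asks whether every simply connected closed smooth $4$-manifold can be built without $1$- and $3$-handles. We prove that this holds after finitely many blow-ups, and that such a decomposition is unique up to handle slides and further blow-ups. Hence these manifolds, up to blow-up, correspond bijectively to framed links with surgery $S^3$, up to handle slides and split $(-1)$-framed unknots. We also determine the trisection genus of all sufficiently high blow-ups of every closed oriented $4$-manifold.
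\end{abstract}

\maketitle

\section{Introduction}
A homotopy $S^4$ or $\CP$ built without $1$- and $3$-handles is standard (see \cite{Y1}). Problem 4.18 of \cite{K2} asks whether a simply connected closed smooth $4$-manifold ever needs such handles. The elliptic surfaces $E(n)_{p,q}$ have been the main test case. Harer, Kas and Kirby \cite{HKK} expected $E(1)_{2,3}$ to need both kinds. Akbulut \cite{Ak} removed both, and Yasui \cite{Y1} removed the $1$-handles for all $n$ and four pairs $(p,q)$. Later papers treat more elliptic surfaces and knot surgeries, under restrictions on the multiplicities or on the knot \cite{Ku,LY,MY,Ta}. In the other direction, Hom and Lidman \cite{HL} and Yasui \cite{Y2} found gauge theoretic restrictions on manifolds without $1$-handles.

The problem disappears if we add enough copies of both $\CP$ and $\CPb$, since the manifold then becomes standard \cite{W}. This erases the smooth structure. A \emph{blow-up}, that is, a connected sum with $\CPb$ alone, is different. It can be done in the complex and symplectic categories, and the Seiberg--Witten invariants survive it \cite{FS}. In this paper we solve Problem 4.18 up to blow-up, and we prove the matching uniqueness theorem. Manifolds are smooth and oriented, and diffeomorphisms preserve orientation.

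\begin{theorem}\label{th:exist}
Let $X$ be a closed connected $4$-manifold, and let $r$ be the least number of generators of $\pi_1(X)$. For all sufficiently large $k$, the manifold $Z=X\#k\CPb$ has the following properties.
\begin{enumerate}
\item $Z$ has a handle decomposition with one $0$-handle, one $4$-handle, and exactly $r$ handles of each of the indices $1$ and $3$.
\item The trisection genus of $Z$ is $\chi(Z)-2+3r$.
\end{enumerate}
In particular, if $X$ is simply connected, then $Z$ needs neither $1$- nor $3$-handles, and its trisection genus is $b_2(Z)$.
\end{theorem}

A \emph{$2$-handlebody} is a $4$-ball with $1$- and $2$-handles attached. For a framed link $L\subset S^3$, let $X_L$ be the $4$-ball with $2$-handles attached along $L$. We call two $4$-manifolds \emph{blow-up equivalent} if some blow-up of one is diffeomorphic to some blow-up of the other. Our main result is the following.

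\begin{theorem}\label{th:unique}
\leavevmode
\begin{enumerate}
\item $X_L$ and $X_{L'}$ are blow-up equivalent if and only if $L$ and $L'$ are related by isotopies, handle slides, and adding or deleting split $(-1)$-framed unknots.
\item Two $2$-handlebodies are blow-up equivalent if and only if they are related by these moves, slides of $1$-handles, and creating or cancelling pairs of $1$- and $2$-handles.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bijection}
The map $L\mapsto X_L\cup B^4$ induces a bijection from the set of framed links with surgery $S^3$, modulo the moves in Theorem~$\ref{th:unique}(1)$, to the set of blow-up equivalence classes of simply connected closed $4$-manifolds.
\end{corollary}

Kirby's theorem \cite{K1} says that handle slides together with split unknots of \emph{both} framings $\pm1$ classify the $3$-manifolds $\partial X_L$. Theorem~\ref{th:unique} says that with only \emph{one} sign the same moves classify the smooth $4$-manifolds $X_L$, up to blow-up. By reversing orientations, all our results also hold with $\CP$ in place of $\CPb$.

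We use Cerf theory, as Kirby did. His proof (see also \cite{FR}) removes unwanted handles from a path of decompositions by surgery, which costs summands of both signs. We instead use blow-ups to make extra $2$-handles that cancel the $1$-handles, and we show that the outcome does not depend on which $2$-handles do the cancelling. Changing a crossing by a blow-up is a standard move \cite{GS}. Its use to remove $1$-handles is a short argument that may be known to experts, and Taki studied the number of blow-ups needed for $E(n)_{p,q}$ (see \cite{MY}). To our knowledge Theorem~\ref{th:exist}(2), Theorem~\ref{th:unique} and Corollary~\ref{cor:bijection} are new.

We do not solve Problem 4.18 itself. Our number of blow-ups depends on $X$, and we do not show that it can be taken to be zero, even for $E(n)_{p,q}$.

\section{Blow-ups and handle moves}
In this section we fix notation and recall standard facts from \cite{GS}. We write $M_L$ for the result of surgery on a framed link $L$ in a $3$-manifold $M$.

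A \emph{cobordism} is a compact connected $4$-manifold $W$ with exactly two boundary components $\partial_-W$ and $\partial_+W$. It can be built on $\partial_-W$ from handles of index $1$, $2$ and $3$, attached in this order. We record such a decomposition by its \emph{diagram}
\[
H=(M,S,L,T).
\]
Here $M$ is the level between the $1$- and $2$-handles, $S\subset M$ is the union of the belt spheres of the $1$-handles, $L\subset M$ is the framed attaching link of the $2$-handles, and $T\subset M_L$ is the union of the attaching spheres of the $3$-handles. Diagrams are taken up to diffeomorphism, and $H$ determines $W$. Turning $W$ upside down gives the diagram $H^*=(-M_L,T,L^*,S)$, where $L^*$ consists of the belt circles of the $2$-handles.

A slide of $1$-handles tubes one sphere of $S$ to a parallel copy of another. A slide of $3$-handles does the same to $T$. A slide of $2$-handles changes $L$ by a band sum and carries $T$ along. A \emph{blow-up} of $H$ adds to $L$ a $(-1)$-framed unknot in a small ball, and it replaces $W$ by $W\#\CPb$.

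We write $H\sim H'$ if, after blowing up each of them some number of times, $H$ and $H'$ are related by isotopies and slides. A small ball can be kept out of the way of these moves, so $\sim$ is the equivalence relation generated by isotopies, slides and blow-ups. It preserves the numbers of $1$-handles and of $3$-handles. Turning upside down takes slides to slides and blow-ups to blow-ups, so $H\sim H'$ if and only if $H^*\sim H'^*$.

We often use the following two facts.
\begin{itemize}
\item[(A)] Let $L_0$ be a sublink of $L$. Isotoping the other components in $M_{L_0}$ is the same as isotoping them in $M-L_0$ and sliding them over $L_0$.
\item[(B)] Suppose that $S=\emptyset$ and that a component $E$ of $L$ is a $(-1)$-framed unknot. Sliding over $E$ all strands that cross its spanning disk splits $E$ off. Hence $(M,\emptyset,L,T)\sim(M_E,\emptyset,L-E,T)$.
\end{itemize}

\begin{lemma}\label{lem:crossing}
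Any crossing change of $L$ is realized, apart from a change of framings, by blowing up once and sliding the two strands over the new unknot $E$. Afterwards $E$ encircles these two strands.
\end{lemma}
\begin{proof}
Sliding two strands over a split $(-1)$-framed unknot gives them a left-handed full twist. Every crossing is a right-handed half twist about one of its two axes. A left-handed full twist about that axis changes the crossing.
\end{proof}

Write $S=S_1\cup\dots\cup S_l$. A link $C=c_1\cup\dots\cup c_l$ in $M$ is \emph{dual} to $S$ if each $c_i$ meets $S_i$ transversely in one point and misses the other spheres. A sublink $C$ of $L$ is \emph{cancelling} if it is dual to $S$ after an isotopy of $S$. In that case the $1$-handles and the $2$-handles on $C$ together form a collar. Thus $M_C\cong\partial_-W$, and
\[
H/C=(M_C,\emptyset,L-C,T)
\]
is a diagram of $W$ without $1$-handles.

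\begin{theorem}[Cerf \cite{C2}; see {\cite[Theorem 4.2.12]{GS}}]\label{th:cerf}
Let $H$ and $H'$ be diagrams of diffeomorphic cobordisms. After adding to each of them some cancelling pairs of $1$- and $2$-handles and of $2$- and $3$-handles, placed in small balls, they are related by isotopies and slides.
\end{theorem}

See \cite{K1} or \cite[Section 4]{GK1} for the fact that no $0$- or $4$-handles need to be introduced. The usual statement allows pairs to be created and cancelled at any time. It gives the form above, because a pair can be slid into a small ball and kept there instead of being cancelled.

\section{Proof}
We first prove Theorem~\ref{th:exist} and then Theorem~\ref{th:unique}. Both rest on Proposition~\ref{prop:fresh}.

An \emph{enlargement} of $H=(M,S,L,T)$ is a diagram $H^+=(M,S,L\cup A,T^+)$ obtained from $H$ by blow-ups, followed by isotopies and slides of the new $2$-handles. The new handles may slide over any $2$-handle, but the old ones do not slide. By (A), there is a second description that involves only the level $M_L$: there the pair $(A,T^+)$ arises from a split $(-1)$-framed unlink together with $T$, by isotopies and by slides among the components of the link.

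\begin{proposition}\label{prop:fresh}
Suppose that $\pi_1(\partial_-W)\to\pi_1(W)$ is onto. Then every diagram of $W$ has an enlargement in which some of the new components form a cancelling link.
\end{proposition}
\begin{proof}
Choose a link $\Gamma=\gamma_1\cup\dots\cup\gamma_l$ in $M$ dual to $S$. The complement of $S$ is $\partial_-W$ with $2l$ balls removed, so its fundamental group maps onto $\pi_1(W)$. By inserting into each $\gamma_i$ a suitable loop in $M-S$, we may assume that $\gamma_i$ is null-homotopic in $W$. The kernel of $\pi_1(M)\to\pi_1(W)$ is normally generated by the components of $L$. So each $\gamma_i$ is homotopic in $M$ to a product of conjugates of these components and their inverses.

Blow up $l$ times. Slide the $i$-th new unknot over $L$ once for each factor of the $i$-th product, along a band that follows the conjugating path. The $l$ new components now form a link $D$ homotopic to $\Gamma$.

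Homotopic links differ by isotopies and crossing changes. Hence finitely many crossing changes among the components of $D$ make it isotopic to $\Gamma$. Each change takes place near an arc with endpoints on $D$, and we may choose this arc to miss all other components. Realize the changes by Lemma~\ref{lem:crossing}. Only new handles slide, and the resulting link $D$ is cancelling.
\end{proof}

\begin{corollary}\label{cor:cobordism}
If $\pi_1(\partial_-W)$ and $\pi_1(\partial_+W)$ both map onto $\pi_1(W)$, then some blow-up of $W$ has a decomposition with only $2$-handles.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:fresh} and cancel the $1$-handles. Turn the result upside down, so that it has no $3$-handles, and repeat. Neither enlarging nor cancelling creates $3$-handles.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:exist}$]
Further blow-ups preserve (1), and they preserve the existence of a trisection of the stated genus, since $\CPb$ has a trisection of genus one. So it suffices to find one value of $k$ and to check the lower bound in (2).

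(1) Choose two disjoint bouquets of $r$ circles in $X$, each carrying $\pi_1(X)$. Their neighborhoods are copies of $\natural^r S^1\times B^3$. The complement $W$ of these neighborhoods has $\pi_1(W)\cong\pi_1(X)$, and both of its boundary components carry this group. Now apply Corollary~\ref{cor:cobordism}.

(2) Recall that a $(g;k_1,k_2,k_3)$-trisection \cite{GK2,MSZ} divides $Z$ into pieces $Z_i\cong\natural^{k_i}S^1\times B^3$, whose pairwise intersections are genus $g$ handlebodies with a common boundary. Each $Z_i$ carries $\pi_1(Z)$, and $\chi(Z)=2+g-k_1-k_2-k_3$. Hence $g\geq\chi(Z)-2+3r$, as observed by Chu and Tillmann \cite{CT}.

For the upper bound, draw the decomposition in (1) as a Kirby diagram with $r$ dotted circles. Make each dotted circle a thin vertical rectangle, and place the attaching link $L$ between the top and bottom sides of these rectangles. Project $L$ vertically, order its components, and choose a base point on each. Use Lemma~\ref{lem:crossing} to change crossings until the projection is descending. After a vertical isotopy, each component of $L$ goes steadily down from its base point and returns along an almost vertical segment. Each new unknot can be taken to be a narrow ellipse in a vertical plane, encircling the two strands at its crossing.

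Let $Z$ be the resulting blow-up, and let $m$ be its number of $2$-handles. We have obtained a link $\Lambda\subset S^3$ with $g=r+m$ components, dotted circles included, each of which has just one local maximum and one local minimum. Raising the maxima and lowering the minima puts $\Lambda$ in $g$-bridge position. Join the upper bridges by $g-1$ arcs in the standard way. A neighborhood of the resulting graph is a handlebody $V$ whose complement is the exterior of the lower bridges, hence is also a handlebody $V'$. Since each component has one upper bridge, $V$ is a boundary sum of $g$ solid tori whose cores are the components of $\Lambda$.

Surgery on the dotted circles turns $V$ into another handlebody $V_0$. Thus $V_0\cup V'$ is a Heegaard splitting of the boundary of the union $Z_1$ of the $0$- and $1$-handles. As in \cite{GK2,MSZ}, let $Z_2$ be a collar $V_0\times I$ together with the $2$-handles, and let $Z_3$ be the rest of $Z$. Each $2$-handle is attached along the core of its own solid torus summand of $V_0$, so it cancels a $1$-handle of $V_0\times I$. Hence all three pieces are copies of $\natural^r S^1\times B^3$. Their pairwise intersections are $V_0$, $V'$, and the handlebody obtained from $V_0$ by surgery on those cores. This is a $(g;r,r,r)$-trisection, and $g=r+m=\chi(Z)-2+3r$.
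\end{proof}

For Theorem~\ref{th:unique} we must compare different ways of cancelling the $1$-handles. We begin with two links that are dual to $S$ at the same time.

\begin{lemma}\label{lem:exchange}
Let $C$ and $C'$ be disjoint sublinks of $L$, both dual to $S$. Then $H/C$ and $H/C'$ are related by isotopies and slides.
\end{lemma}
\begin{proof}
We may exchange one component at a time, and we may first cancel the other pairs. So assume that $S$ is a single sphere, $C=c$ and $C'=c'$. Put $R=L-c-c'$. Let $Y$ be the result of cutting $M$ along $S$ and capping off with two balls.

Take narrow annuli along $c$ and $c'$ that give their framings. Join them by a band transverse to $S$, along an arc in $S$ that avoids $R$. This gives a pair of pants $P$, disjoint from $R$, with $\partial P=c\cup c'\cup c''$. It meets $S$ in one arc from $c$ to $c'$, and $c''$ misses $S$. Give $c''$ the framing induced by $P$.

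By sliding across $P$ we may use any two of $c,c',c''$ as attaching circles. These slides carry $T$ along compatibly. Indeed, all three diagrams arise by attaching all three $2$-handles, attaching a $3$-handle along the capped-off $P$, and cancelling it against one of them. By (A), replacing $c'$ with $c''$ changes $H/c$ only by an isotopy. Likewise, replacing $c$ with $c''$ changes $H/c'$ only by an isotopy.

Since $c''$ misses $S$, we may attach its handle to $Y$ before attaching the $1$-handle. In $M_{c''}$, the surface $P$ caps off to an annulus from $c$ to $c'$ that meets $S$ in one spanning arc. So $c$ is isotopic to $c'$ in $M_{c''}$, through framed circles that miss $R$ and meet $S$ transversely once. Cancelling the $1$-handle against each of these circles gives an isotopy of $R$ in $Y_{c''}$, which carries $T$ along. Thus $H/c$ and $H/c'$ both consist of the handle on $c''\subset Y$, followed by isotopic attaching data in $Y_{c''}$. The claim follows from (A).
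\end{proof}

Two cancelling links need not be dual to $S$ at the same time, because the isotopy that straightens one of them may spoil the other. Blow-ups remove this difficulty.

\begin{lemma}\label{lem:two}
If $C$ and $C'$ are disjoint cancelling sublinks of $L$, then $H/C\sim H/C'$.
\end{lemma}
\begin{proof}
We first show that changing a crossing between $C$ and $C'$ by Lemma~\ref{lem:crossing} does not change the class of $H/C$. Denote the new objects by tildes, and let $E$ be the new unknot. Only one strand of $C$ is involved, so $\widetilde C$ is $C$ with one framing changed. In particular it is cancelling, and we may take $S$ dual to it.

In $M-\widetilde C$, the circle $E$ is a meridian of a component $c_i$. Move it along $c_i$ into $S_i$. There it bounds a disk in $S_i$ that misses $\widetilde C$ and induces the usual framing of the meridian. So $E$ is a $(-1)$-framed unknot in $M_{\widetilde C}$. By (B),
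\[
\widetilde H/\widetilde C\ \sim\ (M_{\widetilde C\cup E},\ \emptyset,\ \widetilde L-\widetilde C-E,\ \widetilde T).
\]
Undoing the two slides over $E$ identifies the right side with $H/C$. By symmetry, the class of $H/C'$ is also unchanged.

Now take $S$ dual to $C$. The link $C'$ is isotopic in $M$ to a link that is dual to $S$ and disjoint from $C$. A generic such isotopy is a sequence of isotopies in $M-C$ and of crossing changes between $C'$ and $C$. Extend the former to isotopies of $L$ that fix $C$, and realize the latter by Lemma~\ref{lem:crossing}. The classes of the two quotients do not change. At the end both links are dual to $S$, and Lemma~\ref{lem:exchange} applies.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $H\sim H'$, and let $C$ and $C'$ be cancelling links in $H$ and $H'$ respectively. Then $H/C\sim H'/C'$.
\end{proposition}
\begin{proof}
First note that
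\begin{equation}\label{eq:enlarge}
H^+/C\sim H/C\quad\text{for every enlargement $H^+$ of $H$.}
\end{equation}
Indeed, the components of $C$ never slide in an enlargement. In the quotient, slides over $C$ become isotopies, and the other slides remain slides. The same holds for $H'$ and $C'$.

In particular, after blowing up we may assume that there is a sequence $H=H_0,H_1,\dots,H_s=H'$ in which each step is an isotopy or a single slide. The intermediate diagrams need not contain any cancelling link. We therefore add one and carry it along the sequence.

Since $H$ has a cancelling link, its cobordism $W$ is built on $\partial_-W$ from $2$- and $3$-handles. So Proposition~\ref{prop:fresh} gives an enlargement $H_0^+$ with a cancelling link $D_0$ made of new components. We construct enlargements $H_j^+$ of $H_j$, with cancelling links $D_j$ made of new components, such that
\[
H_j^+/D_j\sim H_{j+1}^+/D_{j+1}.
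\]
Write $H_j^+=(M,S,L\cup A,T^+)$. There are three cases.

\emph{Isotopies, and slides of $3$-handles.} An isotopy of $L$ extends to an ambient isotopy, which we let carry $A$. Up to diffeomorphism it is then an isotopy of $S$. This affects neither the cancelling property of $D_j$ nor the quotient. An isotopy or slide of $T$ is performed on $T^+$, using the identification $M_{L\cup A}\cong M_L$ given by the enlargement. It changes the quotient by the same kind of move.

\emph{Slides of $2$-handles.} Choose the band to miss $A$, and perform the same slide in $H_j^+$. The slide identifies the old and new levels $M_L$ and leaves $A$ in place. By the second description of enlargements, the result is an enlargement of $H_{j+1}$. Put $D_{j+1}=D_j$. This link is not involved in the slide, so the quotient changes by a slide.

\emph{Slides of $1$-handles.} Say that $S_2$ is replaced by the tube sum $S_2'$ of $S_2$ and a parallel copy of $S_1$. Isotope $S$ to be dual to $D_j=d_1\cup\dots\cup d_l$, and make the tube miss $D_j$. The only new intersection with $D_j$ is one point of $d_1\cap S_2'$. Remove it by sliding $d_1$ over $d_2$, along an arc in $S_2'$ that avoids the other components. The resulting link $D_{j+1}$ is dual to the new spheres. We have slid only a new handle, so we have an enlargement of $H_{j+1}$. The slide took place within $D_j$, so the quotient is unchanged.

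The link $C$ is disjoint from $D_0$, and $C'$ is disjoint from $D_s$. Hence \eqref{eq:enlarge} and Lemma~\ref{lem:two} give
\[
H/C\sim H_0^+/C\sim H_0^+/D_0\sim H_s^+/D_s\sim H_s^+/C'\sim H'/C'.\qedhere
\]
\end{proof}

Applying this proposition at both ends of a cobordism gives the following general form of our main theorem.

\begin{theorem}\label{th:general}
Let $H$ and $H'$ be diagrams without $3$-handles whose cobordisms become diffeomorphic after blow-ups.
\begin{enumerate}
\item After adding cancelling pairs of $1$- and $2$-handles to each, they are equivalent under $\sim$.
\item If they also have no $1$-handles, then $H\sim H'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Blow up so that the cobordisms are diffeomorphic, and apply Theorem~\ref{th:cerf}. Let $G$ and $G'$ be $H$ and $H'$ with only the pairs of $1$- and $2$-handles added. Let $F$ and $F'$ be the diagrams with the pairs of both kinds added, so that $F\sim F'$.

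All $1$-handles of $F^*$ come from the added pairs of $2$- and $3$-handles. Their partners form a cancelling link, and the quotient is $G^*$. The same holds for $F'^*$. Proposition~\ref{prop:key} gives $G^*\sim G'^*$, hence $G\sim G'$. This proves (1).

In case (2), the added $2$-handles of $G$ and $G'$ form cancelling links, with quotients $H$ and $H'$. Apply Proposition~\ref{prop:key} again.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:unique}$ and Corollary~$\ref{cor:bijection}$]
The moves clearly preserve blow-up equivalence. Conversely, a diffeomorphism between blow-ups of two $2$-handlebodies can be isotoped to match their $0$-handles, by the disk theorem. Remove the $0$-handles and apply Theorem~\ref{th:general}. Since every diffeomorphism of $S^3$ is isotopic to the identity \cite{C1}, we obtain the moves in Theorem~\ref{th:unique}.

The map in Corollary~\ref{cor:bijection} is well defined by \cite{C1} and is onto by Theorem~\ref{th:exist}(1). It is injective by Theorem~\ref{th:unique}(1), because diffeomorphic closed manifolds remain diffeomorphic when a ball is removed from each.
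\end{proof}

\section{Further remarks}
We close with an application to Property R and some comments.

If surgery on an $n$-component framed link $L\subset S^3$ gives $\#^nS^1\times S^2$, then $\Sigma_L=X_L\cup\natural^nS^1\times B^3$ is a homotopy $4$-sphere. It is well defined by \cite{LP}. The generalized Property R conjecture predicts that $L$ slides to a $0$-framed unlink.

\begin{corollary}\label{cor:R}
$\Sigma_L\#k\CPb\cong\#^k\CPb$ for some $k$ if and only if $L$ and the $0$-framed $n$-component unlink are related by isotopies and slides after adding split $(-1)$-framed unknots to both.
\end{corollary}
\begin{proof}
The ``if'' part follows from \cite{LP}. For the converse, $X_L\#k\CPb$ is the exterior of a bouquet of $n$ circles in $\#^k\CPb$. Such a bouquet is isotopic to a standard one in a ball. So its exterior is $(\natural^nS^2\times D^2)\#k\CPb$, and Theorem~\ref{th:unique}(1) applies.
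\end{proof}

\begin{remark}
The potential counterexamples to generalized Property R in \cite{GST} give the standard $S^4$, by \cite{G}. By Corollary~\ref{cor:R}, they become trivial under handle slides once enough $(-1)$-framed unknots are added. Gompf \cite{G} also suggested that pairs of $2$- and $3$-handles may be needed to relate diffeomorphic $2$-handlebodies. Theorem~\ref{th:unique}(2) shows that they are never needed after blow-ups of either one sign.
\end{remark}

\begin{remark}
By Theorem~\ref{th:exist}, every simply connected compact complex surface is bimeromorphic to one that needs no $1$- or $3$-handles and has trisection genus $b_2$. Lambert-Cole and Meier \cite{LM} call such trisections efficient and construct them for several families of surfaces. Our result covers every $E(n)_{p,q}$ with $\gcd(p,q)=1$. For fixed $n\geq2$ these already give infinitely many classes in Corollary~\ref{cor:bijection}, since their numbers of Seiberg--Witten basic classes are unbounded \cite{GS} and each blow-up doubles this number \cite{FS}.
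\end{remark}

\begin{remark}
By Corollary~\ref{cor:bijection}, any function of framed links that is unchanged by isotopies, handle slides and split $(-1)$-framed unknots defines a smooth invariant of \emph{all} simply connected closed $4$-manifolds. No moves involving $1$- or $3$-handles have to be checked.
\end{remark}

\begin{remark}
Theorem~\ref{th:exist} shows that every obstruction to Problem 4.18 must be destroyed by blow-ups. This agrees with \cite{HL,Y2}, whose obstructions need either a positive definite intersection form or nonzero invariants for both orientations. For manifolds with boundary the blow-ups cannot be omitted. Casson observed that some contractible $4$-manifolds need $1$-handles \cite[Problem 4.18]{K2}, while Proposition~\ref{prop:fresh} removes them after blow-ups. We do not know whether a single value of $k$ works for all the surfaces $E(n)_{p,q}$.
\end{remark}

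\begin{thebibliography}{MSZ}
\bibitem[Ak]{Ak} S.~Akbulut, \emph{The Dolgachev surface}, Comment. Math. Helv. 87 (2012), 187--241.
\bibitem[C1]{C1} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.
\bibitem[C2]{C2} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970).
\bibitem[CT]{CT} M.~Chu and S.~Tillmann, \emph{Reflections on trisection genus}, Rev. Roumaine Math. Pures Appl. 64 (2019).
\bibitem[FR]{FR} R.~Fenn and C.~Rourke, \emph{On Kirby's calculus of links}, Topology 18 (1979).
\bibitem[FS]{FS} R.~Fintushel and R.~Stern, \emph{Immersed spheres in $4$-manifolds and the immersed Thom conjecture}, Turkish J. Math. 19 (1995).
\bibitem[GK1]{GK1} D.~Gay and R.~Kirby, \emph{Indefinite Morse $2$-functions; broken fibrations and generalizations}, Geom. Topol. 19 (2015).
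\bibitem[GK2]{GK2} D.~Gay and R.~Kirby, \emph{Trisecting $4$-manifolds}, Geom. Topol. 20 (2016).
\bibitem[G]{G} R.~Gompf, \emph{Killing the Akbulut--Kirby $4$-sphere, with relevance to the Andrews--Curtis and Schoenflies problems}, Topology 30 (1991).
\bibitem[GST]{GST} R.~Gompf, M.~Scharlemann and A.~Thompson, \emph{Fibered knots and potential counterexamples to the Property 2R and Slice-Ribbon Conjectures}, Geom. Topol. 14 (2010).
\bibitem[GS]{GS} R.~Gompf and A.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.
\bibitem[HKK]{HKK} J.~Harer, A.~Kas and R.~Kirby, \emph{Handlebody decompositions of complex surfaces}, Mem. Amer. Math. Soc. 62 (1986), no.~350.
\bibitem[HL]{HL} J.~Hom and T.~Lidman, \emph{A note on positive-definite, symplectic four-manifolds}, J. Eur. Math. Soc. 21 (2019).
\bibitem[K1]{K1} R.~Kirby, \emph{A calculus for framed links in $S^3$}, Invent. Math. 45 (1978).
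\bibitem[K2]{K2} R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric topology, AMS/IP Stud. Adv. Math. 2.2, 1997.
\bibitem[Ku]{Ku} D.~Kusuda, \emph{On elliptic surfaces which have no $1$-handles}, arXiv:2410.16900.
\bibitem[LM]{LM} P.~Lambert-Cole and J.~Meier, \emph{Bridge trisections in rational surfaces}, J. Topol. Anal. 14 (2022).
\bibitem[LP]{LP} F.~Laudenbach and V.~Po\'enaru, \emph{A note on $4$-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972).
\bibitem[LY]{LY} J.~A.~Lee and K.-H.~Yun, \emph{Knot surgery $4$-manifolds $E(n)_K$ without $1$- and $3$-handles}, arXiv:2601.11211.
\bibitem[MSZ]{MSZ} J.~Meier, T.~Schirmer and A.~Zupan, \emph{Classification of trisections and the Generalized Property R Conjecture}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem[MY]{MY} N.~Monden and R.~Yabuguchi, \emph{Knot surgered elliptic surfaces for a $(2,2h+1)$-torus knot}, arXiv:2503.06102.
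\bibitem[Ta]{Ta} M.~Tange, \emph{Exotic elliptic surfaces without $1$-handles}, arXiv:2501.03935.
\bibitem[W]{W} C.~T.~C.~Wall, \emph{On simply-connected $4$-manifolds}, J. London Math. Soc. 39 (1964).
\bibitem[Y1]{Y1} K.~Yasui, \emph{Elliptic surfaces without $1$-handles}, arXiv:0802.3372.
\bibitem[Y2]{Y2} K.~Yasui, \emph{Geometrically simply connected $4$-manifolds and stable cohomotopy Seiberg--Witten invariants}, Geom. Topol. 23 (2019).
\end{thebibliography}

\end{document}
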